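\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\DeclareMathOperator{\dimv}{\underline\dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{Hall Polynomials for Affine Quivers without Green's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hubery's theorem that Hall polynomials exist for affine quivers with respect to the decomposition classes of Bongartz and Dudek. The proof uses only associativity, duality and the dimensions of homomorphism spaces. It applies to individual Hall numbers over every finite field, and it does not assume the result for tubes.
\end{abstract}

\maketitle

The structure constants of Ringel's Hall algebra of a quiver $Q$ over a finite field $k$ are the Hall numbers
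$$F_{MN}^X:=|\{U\leq X: U\cong N,\ X/U\cong M\}|.$$
These are known to be polynomials in $q=|k|$ for the Jordan quiver \cite{Macdonald}, for Dynkin quivers \cite{Ringel1}, and for nilpotent representations of an oriented cycle \cite{Guo,Ringel2}.

For an affine quiver the set of modules varies with the field, and Hubery \cite{Hubery} proved that one obtains polynomials after summing over the decomposition classes of Bongartz and Dudek \cite{BD}. His proof is a chain of reductions using Green's comultiplication formula \cite{Green}, Schofield's theorem on exceptional modules and an embedding of the category of Kronecker modules. Deng and Ruan \cite{DengRuan} later refined the theorem to individual Hall numbers. They apply Green's formula to sheaves on a weighted projective line, and return to the quiver through the Drinfeld double of the Hall algebra. An approach by way of PBW bases, for modules whose homogeneous summands lie at rational points, is given by Zhang \cite{Zhang}.

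Ringel's argument for Dynkin quivers is much more elementary. By counting homomorphisms he shows that $\sum_NF_{MN}^X$ is a polynomial. He then separates the terms of this sum by induction on the dimension of an end term, using associativity. For an affine quiver this induction stops at the regular modules, which are not determined by their dimension vectors. Hubery turned to Green's formula because, unlike associativity, it makes the middle term smaller.

The purpose of this article is to show that Ringel's argument can nevertheless be completed. After dualising if necessary, $X$ has defect at most zero, so it is either regular or has a preprojective summand. A regular module has no non-zero maps to such a summand. Thus, exactly when Ringel's induction stops, we can either cancel a summand from $X$, or else all three modules are regular. In the latter situation we use the reduction of Guo and Peng \cite{GP} to an indecomposable end term, followed by one further count of homomorphisms.

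Lemma \ref{division}, Lemma \ref{star} and Cases 1 and 2 of Section \ref{section:reductions} are adaptations of Ringel's arguments in \cite{Ringel1}, and Case 5 is the reduction of \cite{GP}. The count of points in Lemma \ref{sum} is of the kind made in \cite{Hubery} for Segre classes. The remaining ingredients, namely the use of duality with Case 3 and the count in Case 4, are our contribution. The only results we quote in the proof are the classical facts about indecomposable modules listed in the first section.

\section{Representations of quivers}

Let $Q$ be an extended Dynkin quiver without oriented cycles and let $k$ be a finite field with $q$ elements. All modules are finite dimensional $kQ$-modules, and sums over modules run over isomorphism classes. We write $[A,B]:=\dim_k\Hom(A,B)$ and $a_A:=|\Aut(A)|$. The Euler form
$$\langle A,B\rangle=[A,B]-\dim_k\Ext^1(A,B)$$
depends only on the dimension vectors. Let $\delta$ be the minimal positive imaginary root and $\partial(A):=\langle\delta,\dimv A\rangle$ the defect. An indecomposable module is preprojective, regular or preinjective according as its defect is negative, zero or positive. A module is regular if all its indecomposable summands are.

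We need the following facts; see \cite{DR} and \cite[\S3.6]{Ringel3}.
\begin{enumerate}
\item[(R1)] Taking dimension vectors gives a bijection from the non-regular indecomposables to the positive roots of non-zero defect.
\item[(R2)] The non-regular indecomposables can be totally ordered, with the preprojectives first, so that $\Hom(B,A)=0$ for $A\prec B$ and $\Ext^1(A,B)=0$ for $A\preceq B$. If $P$ is preprojective, $R$ regular and $I$ preinjective, then
$$\Hom(R,P)=\Hom(I,R)=0=\Ext^1(P,R)=\Ext^1(R,I).$$
\item[(R3)] The regular modules are closed under kernels, cokernels and extensions, and form a direct sum of tubes. A tube of period $p$ and degree $d$ is $k$-linearly equivalent to the category of nilpotent representations of an oriented cycle with $p$ vertices over the field with $q^d$ elements.
\item[(R4)] There are $t\leq3$ non-homogeneous tubes (those with $p\geq2$), each of degree one. The number $t$, and the cyclically ordered dimension vectors of the simple objects of these tubes, do not depend on $k$. The homogeneous tubes are indexed by a set $\mathbb H_k$, obtained from the closed points of $\mathbb P^1_k$ by removing $t$ rational points. The tube at $x$ has degree $\deg x$, and its simple object has dimension vector $(\deg x)\delta$.
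\end{enumerate}
In particular, the number of points of degree $d$ in $\mathbb H_k$ is $\phi_d(q)$ for a non-constant polynomial $\phi_d\in\mathbb Q[T]$.

For a regular module, the words length, top, socle and composition factor will refer to the abelian category of regular modules. Let $A$ be indecomposable of length $\ell$ and with top $S$, in a tube of degree $d$. As a representation of the cycle, $A$ has one generator, subject only to the relation that paths of length $\ell$ act as zero. So for any $B$ in the same tube,
\begin{equation}\label{tube}
[A,B]=d\cdot(\text{multiplicity of $S$ as a composition factor of }\soc^\ell B),
\end{equation}
where $\soc^\ell B$ is the $\ell$-th term of the socle series.

\begin{Lem}\label{split}
Let $N$ be a decomposable module.
\begin{enumerate}
\item If $N$ is not regular, then $N=N_1\oplus N_2$ for some non-zero $N_1$ and $N_2$ with $\Ext^1(N_1,N_2)=0$.
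\item If $N=N_1\oplus N_2$ and $0\to N_2\to E\to N_1\to0$ is a non-split exact sequence, then $[E,E]<[N,N]$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $N$ has an indecomposable preprojective summand, let $N_1$ be the least one in the order of (R2). Otherwise let $N_2$ be the greatest indecomposable preinjective summand.

(2) Applying $\Hom(-,E)$ gives $[E,E]\leq[N,E]$. Applying $\Hom(N,-)$ gives $[N,E]<[N,N]$, since the projection $N\to N_1$ does not lift to $E$.
\end{proof}

\section{Decomposition classes}

Call a module discrete if it has no summand in a homogeneous tube. A discrete indecomposable is determined by its dimension vector if it is non-regular, and by its top and length otherwise. By (R1) and (R4), discrete modules are therefore labelled by a set which is independent of $k$. Every module can be written uniquely, up to isomorphism, as
$$M(\mu,k)\oplus\bigoplus_{x\in\mathbb H_k}R(\lambda(x),x),$$
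where $M(\mu,k)$ is the discrete module with label $\mu$, and $R(\lambda,x)$ is the module in the tube at $x$ whose indecomposable summands have the parts of the partition $\lambda$ as their lengths. Its decomposition symbol consists of $\mu$ and the multiset of pairs $(\lambda(x),\deg x)$ with $\lambda(x)\neq\emptyset$. The decomposition class $\mathcal S(\alpha,k)$ is the set of isomorphism classes with symbol $\alpha$. Its size is $n_\alpha(q)$ for a polynomial $n_\alpha$, as is also shown by Lemma \ref{sum} below.

\begin{MainThm}[Hubery \cite{Hubery}]
For any decomposition symbols $\alpha$, $\beta$ and $\gamma$ there is a polynomial $F_{\alpha\beta}^\gamma\in\mathbb Q[T]$ such that the following hold over every finite field $k$, with $q=|k|$:
\begin{align*}
F_{\alpha\beta}^\gamma(q)&=\sum_{A\in\mathcal S(\alpha,k),\,B\in\mathcal S(\beta,k)}F_{AB}^C &&\text{for each }C\in\mathcal S(\gamma,k),\\
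n_\gamma(q)F_{\alpha\beta}^\gamma(q)&=n_\alpha(q)\sum_{B\in\mathcal S(\beta,k),\,C\in\mathcal S(\gamma,k)}F_{AB}^C &&\text{for each }A\in\mathcal S(\alpha,k),\\
n_\gamma(q)F_{\alpha\beta}^\gamma(q)&=n_\beta(q)\sum_{A\in\mathcal S(\alpha,k),\,C\in\mathcal S(\gamma,k)}F_{AB}^C &&\text{for each }B\in\mathcal S(\beta,k).
\end{align*}
\end{MainThm}

It is easier to prove a stronger statement, which records the points that the modules have in common. Let $\mathbf M=(M_1,\ldots,M_n)$ be a tuple of modules over the same field, with $M_i$ given by $\mu_i$ and $\lambda_i(x)$ as above. Its \emph{support} is the set of $x$ for which some $\lambda_i(x)$ is non-empty. Its \emph{type} consists of $(\mu_1,\ldots,\mu_n)$ and the multiset of entries
$$\big(\lambda_1(x),\ldots,\lambda_n(x),\deg x\big),\qquad x\text{ in the support}.$$
For $n=1$ this is the decomposition symbol. The type of a tuple determines the types of its subtuples, the dimension vectors of its members, and which members are isomorphic, regular or indecomposable. Every type occurs over all sufficiently large finite fields.

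Let $f$ be a numerical function of tuples. We say that $f$ is \emph{polynomial on the type} $\theta$ if there is some $\varphi\in\mathbb Q[T]$ such that $f(\mathbf M)=\varphi(|k|)$ for every finite field $k$ and every tuple $\mathbf M$ of type $\theta$ over $k$. We call $f$ \emph{polynomial} if it is polynomial on every type.

\begin{Thm}\label{refined}
The Hall number $F_{MN}^X$ is a polynomial function of $(M,N,X)$.
\end{Thm}

This is the refinement considered by Deng and Ruan \cite{DengRuan}, except that we make no claim about integrality of the coefficients.

Clearly sums and products of polynomial functions are polynomial. We also need to divide, and to sum over a module.

\begin{Lem}\label{division}
Suppose that $f$ takes integer values, that $g$ is nowhere zero on $\theta$, and that $g$ and $fg$ are polynomial on $\theta$. Then $f$ is polynomial on $\theta$.
\end{Lem}

\begin{proof}
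Let $\varphi$ and $\psi$ be the polynomials for $fg$ and $g$. Write $\varphi=\chi\psi+\rho$ with $\deg\rho<\deg\psi$, and choose an integer $c>0$ with $c\chi\in\mathbb Z[T]$. Then $c\rho(q)/\psi(q)$ is an integer for all large prime powers $q$, and it tends to zero. So $\rho=0$, and $f=\chi(q)$ on every tuple of type $\theta$.
\end{proof}

\begin{Lem}\label{sum}
Let $\theta$ be a type of $n$-tuples, $n\geq0$, and let $\Theta$ be a finite set of types of $(n+1)$-tuples extending $\theta$. If $f$ is polynomial on each member of $\Theta$, then
$$\mathbf M\mapsto\sum_{L\,:\,(\mathbf M,L)\text{ has type in }\Theta}f(\mathbf M,L)$$
is polynomial on $\theta$.
\end{Lem}

\begin{proof}
It suffices to show that, for $\theta'\in\Theta$, the number of $L$ such that $(\mathbf M,L)$ has type $\theta'$ is polynomial on $\theta$. The discrete part of $L$ is prescribed. The number of ways to assign the partitions of $L$ to the points in the support of $\mathbf M$ is a product of multinomial coefficients, depending only on $\theta'$. It remains to place the other partitions at new points. Suppose that $\theta$ has $r$ entries of degree $d$ and that $\theta'$ has $s$ further entries of this degree, the distinct ones occurring $m_1,m_2,\ldots$ times. Then the number of choices in degree $d$ is
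$$\frac{(\phi_d(q)-r)(\phi_d(q)-r-1)\cdots(\phi_d(q)-r-s+1)}{m_1!\,m_2!\cdots}.$$
This holds over every field over which $\theta$ occurs, the value being zero if there are too few points.
\end{proof}

Only finitely many types extend $\theta$ once $\dim L$ is bounded. Thus Lemma \ref{sum} allows us to sum over all $L$ of bounded dimension which satisfy any condition depending only on the type of $(\mathbf M,L)$. Every sum below is of this form.

\begin{proof}[Proof of the Main Theorem, assuming Theorem \ref{refined}]
By two applications of Lemma \ref{sum}, each of the three sums in the statement is a polynomial function of the remaining module. For the first sum this defines $F_{\alpha\beta}^\gamma$. For the other two it shows that the sum does not depend on the choice of $A\in\mathcal S(\alpha,k)$, respectively $B\in\mathcal S(\beta,k)$. Hence both sides of the second and third identities equal the sum of $F_{AB}^C$ over all three classes.
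\end{proof}

\section{Counting homomorphisms}

\begin{Lem}\label{hom}
The number $[A,B]$ depends only on the type of $(A,B)$, and hence so does $\dim\Ext^1(A,B)$.
\end{Lem}

\begin{proof}
By additivity we may take $A$ and $B$ to be indecomposable. If they are not both regular, then one of $\Hom(A,B)$ and $\Ext^1(A,B)$ vanishes by (R2), so $[A,B]=\max\{0,\langle A,B\rangle\}$. If they lie in different tubes, then $[A,B]=0$. If they lie in the same tube, use \eqref{tube}.
\end{proof}

We write
$$F_{M*}^X:=\sum_NF_{MN}^X\quad\text{and}\quad F_{*N}^X:=\sum_MF_{MN}^X.$$
These count the quotients of $X$ isomorphic to $M$ and the submodules of $X$ isomorphic to $N$. There are thus $F_{M*}^Xa_M$ epimorphisms from $X$ to $M$.

\begin{Lem}\label{star}
The functions $a_A$, $F_{B*}^A$ and $F_{*A}^B$ are polynomial.
\end{Lem}

\begin{proof}
We use induction on $\dim A+\dim B$, regarding $a_A$ as attached to the pair $(A,A)$. Sorting the homomorphisms $A\to B$ by their images gives
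$$q^{[A,B]}=\sum_LF_{L*}^A\,a_L\,F_{*L}^B.$$
The left hand side is polynomial by Lemma \ref{hom}. By induction and Lemma \ref{sum}, so is the sum of the terms with $\dim L<\min\{\dim A,\dim B\}$. Hence the sum $\Sigma$ of the remaining terms is polynomial.

If $\dim A=\dim B$, then $F_{B*}^A=F_{*A}^B$ is $1$ or $0$ according as $A\cong B$ or not, and when $A\cong B$ we have $\Sigma=a_A$. If $\dim A>\dim B$, then $F_{*A}^B=0$ and $\Sigma=F_{B*}^Aa_B$. Here $a_B$ is polynomial by induction, so Lemma \ref{division} applies. If $\dim A<\dim B$, then $F_{B*}^A=0$ and $\Sigma=a_AF_{*A}^B$, and we finish in the same way.
\end{proof}

\section{Reductions using duality and associativity}\label{section:reductions}

We now prove Theorem \ref{refined}, for $Q$ and its opposite together, by induction on $\dim X$.

The duality $D=\Hom_k(-,k)$ changes the sign of the defect and gives
$$F_{MN}^X=F_{DN\,DM}^{DX}.$$
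It preserves dimension vectors, sends tubes to tubes of the same period and degree, preserves lengths, and exchanges tops and socles. So the type of $(DN,DM,DX)$ is determined by that of $(M,N,X)$. We may therefore assume that
$$\partial(X)\leq0.$$

We fix the decomposition symbol of $X$ and use a second induction, on $\dim N$. We may assume that $\dimv X=\dimv M+\dimv N$ and that $M$ and $N$ are non-zero, since otherwise $F_{MN}^X$ is constant on the type. Call an expression \emph{known} if it is polynomial by one of the two induction hypotheses together with Lemmas \ref{sum}--\ref{star}.

Suppose that $N=N_1\oplus N_2$ with both summands non-zero. Counting in two ways the chains $V\leq U\leq X$ with $V\cong N_2$, $U/V\cong N_1$ and $X/U\cong M$ gives the associativity formula
\begin{equation}\label{assoc}
F_{N_1N_2}^NF_{MN}^X+\sum_{E\not\cong N}F_{N_1N_2}^EF_{ME}^X=\sum_LF_{MN_1}^LF_{LN_2}^X.
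\end{equation}
The right hand side is known, since $\dim L<\dim X$ and $\dim N_2<\dim N$. The coefficients $F_{N_1N_2}^E$ and $F_{N_1N_2}^N$ are known, since $\dim E=\dim N<\dim X$, and $F_{N_1N_2}^N\neq0$. By Lemma \ref{division}, if the sum over $E$ is polynomial on the type of $(M,N,X,N_1,N_2)$, then so is $F_{MN}^X$. It is then polynomial on the type of $(M,N,X)$: any triple of this type extends to a quintuple of the given type, by matching up the supports.

There are five cases. Each is proved for all $M$ and all $N$ of the given dimension before we pass to the next.

\medskip
\textbf{Case 1.} \emph{$N$ is decomposable and not regular.}
By Lemma \ref{split} we can choose $N_1$ and $N_2$ with $\Ext^1(N_1,N_2)=0$, and by Lemma \ref{hom} this is a condition on the type. The sum over $E$ in \eqref{assoc} is then zero.

\medskip
\textbf{Case 2.} \emph{$N$ is indecomposable and not regular.}
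We have
$$F_{MN}^X=F_{M*}^X-\sum_{E\not\cong N,\ \dimv E=\dimv N}F_{ME}^X.$$
Each $E$ in the sum has non-zero defect, so is not regular, and is decomposable by (R1). Hence the right hand side is polynomial by Lemma \ref{star} and Case 1.

\medskip
\textbf{Case 3.} \emph{$N$ is regular and $X$ is not.}
Since $\partial(X)\leq0$, we can write $X=P\oplus X'$ with $P$ indecomposable preprojective. As $\Hom(N,P)=0$, every submodule $U\cong N$ of $X$ lies in $X'$, and then $X/U\cong P\oplus X'/U$. By the Krull--Schmidt Theorem,
$$F_{MN}^X=\begin{cases}F_{M'N}^{X'}&\text{if }M\cong P\oplus M',\\0&\text{if $P$ is not a summand of $M$.}\end{cases}$$
Which alternative holds, and the type of $(M',N,X')$, depend only on $\dimv P$ and the type of $(M,N,X)$. Since $\dim X'<\dim X$, the right hand side is known.

\medskip
\textbf{Case 4.} \emph{$N$ and $X$ are regular, and $N$ is indecomposable.}
The Hall number vanishes unless $M$ is regular and $X$ has the same composition factors as $M\oplus N$. This is a condition on the type, so we assume that it holds. Then every $U\leq X$ with $X/U\cong M$ is regular and has the same composition factors as $N$. In particular $U$ lies in the tube of $N$ and has the same length $\ell$. Hence $\soc^\ell U=U$, and \eqref{tube} gives $[N,U]=[N,N]$.

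There are thus $q^{[N,N]}F_{M*}^X$ pairs $(U,f)$ with $X/U\cong M$ and $f\in\Hom(N,U)$. We count these again according to the image $V\leq X$ of $f$. If $V\cong E$ and $X/V\cong L$, then there are $F_{E*}^Na_E$ choices for $f$, and $F_{M*}^L$ choices for $U\geq V$. Therefore
\begin{equation}\label{pairs}
q^{[N,N]}F_{M*}^X=\sum_{E,L}F_{E*}^N\,a_E\,F_{LE}^X\,F_{M*}^L.
\end{equation}
The left hand side is known, as is the sum of the terms with $\dim E<\dim N$. In any other non-zero term we have $E\cong N$, so $\dim L=\dim M$ and $L\cong M$. That term is $a_NF_{MN}^X$, and Lemma \ref{division} applies.

\medskip
\textbf{Case 5.} \emph{$N$ and $X$ are regular, and $N$ is decomposable.}
We use induction on $[N,N]$, and apply \eqref{assoc} to any decomposition of $N$. By (R3) and Lemma \ref{split}, the sum over $E$ may be restricted to those regular $E$ with $\dimv E=\dimv N$ and $[E,E]<[N,N]$. For such $E$, the number $F_{ME}^X$ is polynomial by Case 4 if $E$ is indecomposable, and by induction if not.

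\medskip
These cases cover all possibilities. Theorem \ref{refined} follows, and with it the Main Theorem. \qed

\section{Two examples}

Let $Q$ be the Kronecker quiver, with simple injective $I_0$, simple projective $P_0$, and $P_1$ the other indecomposable projective. Let $R$ be regular of dimension vector $2\delta$, so that $F_{I_0*}^R=q+1$. Apart from $P_1$, the only modules of dimension vector $\dimv P_1$ which can embed in $R$ are the $P_0\oplus S$ with $S$ regular of dimension vector $\delta$. Case 1 gives $F_{I_0\,P_0\oplus S}^R=F_{*S}^R$, and so Case 2 gives
$$F_{I_0P_1}^R=q+1-\sum_SF_{*S}^R.$$
This equals $q+1$ if $R$ is simple regular, $q$ if $R$ is indecomposable of length two, $q-1$ if $R$ is supported at two points, and $0$ if $R\cong S\oplus S$. The first three values are $a_R/(q-1)$, in agreement with \cite{Szanto}.

To illustrate Case 4, take $X$, $M$ and $N$ in a homogeneous tube of degree one, with partitions $(2,1)$, $(1)$ and $(2)$. Listing the terms for $E=0$, $E=(1)$ and $E=N$ in turn, \eqref{pairs} reads
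$$q^2(q+1)=(q+1)+(q-1)(2q+1)+q(q-1)F_{MN}^X.$$
We recover the classical value $F_{MN}^X=q$.

\section{Dynkin and cyclic quivers}

The other quivers treated in \cite{Hubery} need only part of the argument, and no duality.

For a Dynkin quiver we regard every indecomposable as preprojective. They are determined by their dimension vectors and can be ordered as in (R2). Only Cases 1 and 2 occur, and what remains is essentially Ringel's proof.

For an oriented cycle we regard every module as regular. The module category is the direct sum of the tube of nilpotent modules and of homogeneous tubes indexed by the closed points of $\mathbb A^1_k\setminus\{0\}$. For the Jordan quiver we count the nilpotent tube as homogeneous too, so that the decomposition classes are the Segre classes. Only Cases 4 and 5 occur. Thus Theorem \ref{refined} and the Main Theorem also hold for Dynkin quivers and for oriented cycles.

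\begin{thebibliography}{99}

\bibitem{BD} K.~Bongartz and D.~Dudek, \emph{Decomposition classes for representations of tame quivers}, J. Algebra \textbf{240} (2001), 268--288.

\bibitem{DengRuan} B.~Deng and S.~Ruan, \emph{Hall polynomials for tame type}, J. Algebra \textbf{475} (2017), 171--206; arXiv:1512.03504.

\bibitem{DR} V.~Dlab and C.~M.~Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. \textbf{6} (1976), no.~173.

\bibitem{Green} J.~A.~Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995), 361--377.

\bibitem{Guo} J.~Y.~Guo, \emph{The Hall polynomials of a cyclic serial algebra}, Comm. Algebra \textbf{23} (1995), 743--751.

\bibitem{GP} J.~Y.~Guo and L.~Peng, \emph{Universal PBW-basis of Hall--Ringel algebras and Hall polynomials}, J. Algebra \textbf{198} (1997), 339--351.

\bibitem{Hubery} A.~Hubery, \emph{Hall polynomials for affine quivers}, Represent. Theory \textbf{14} (2010), 355--378; arXiv:math/0703178.

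\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Ringel3} C.~M.~Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. \textbf{1099}, Springer, 1984.

\bibitem{Ringel1} C.~M.~Ringel, \emph{Hall algebras}, in: Topics in Algebra, Part 1, Banach Center Publ. \textbf{26}, PWN, Warsaw, 1990, 433--447.

\bibitem{Ringel2} C.~M.~Ringel, \emph{The composition algebra of a cyclic quiver}, Proc. London Math. Soc. (3) \textbf{66} (1993), 507--537.

\bibitem{Szanto} Cs.~Sz\'ant\'o, \emph{Hall numbers and the composition algebra of the Kronecker algebra}, Algebr. Represent. Theory \textbf{9} (2006), 465--495.

\bibitem{Zhang} G.~Zhang, \emph{Rational Ringel--Hall algebras, Hall polynomials of affine type and canonical bases}, arXiv:1708.06758.

\end{thebibliography}

\end{document}
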